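\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ei}{\operatorname{Ei}}
\newcommand{\Lw}{L^2_{\mathrm w}}

\title{On the periodic solutions of the inhibitory Integrate-and-Fire model\\ with exponential drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a firing threshold and instantaneous inhibition, the nonlinear Integrate-and-Fire equation always relaxes to its stationary state. When the threshold is replaced by a superlinear drift, Perthame, Rieutord and Salort have observed numerically that strong inhibition produces oscillations, although the equation contains no delay.

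We prove this for the exponential Integrate-and-Fire model. For all parameters of the drift and every sufficiently negative connectivity, there is a periodic solution which is exponentially orbitally stable. Its activity is a train of short pulses, and we determine the asymptotics of their period, height and shape. The proof constructs a return map and shows that it is a contraction. It relies on a precise description of the far tail of the density, obtained from a viscous Burgers equation.
\end{abstract}

\tableofcontents

\section*{Introduction}

In the exponential Integrate-and-Fire neuron \cite{FHVB,BG}, a spike is the escape of the membrane potential to $+\infty$ in finite time. In a large network of such neurons, the density $u(t,x)$ of potentials and the activity $N(t)$ solve
\begin{equation}\label{slif}
\left\{\begin{aligned}
&\partial_tu+\partial_x\big((h(x)+bN(t))u\big)-\partial_x^2u=N(t)\delta_0(x),\qquad x\in\R,\ t\ge0,\\
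&N(t)=\lim_{x\to+\infty}h(x)u(t,x),\qquad u(0,\cdot)=u^0,
\end{aligned}\right.
\end{equation}
where $b<0$ for an inhibitory network. The analysis of this Superlinear Integrate-and-Fire (SLIF) model was started by Perthame, Rieutord and Salort \cite{PRS0,PRS}. They proved that solutions are global for every $b$ and, for drifts of exponential type, that they converge to the stationary state when $|b|$ is small. They also reported periodic solutions in simulations with strong inhibition, suggested that the escape time plays the role of a delay, and left the theory of these solutions open. We give such a theory for the exponential drift.

The situation is different for the classical NNLIF model, which has a linear drift and a finite threshold (see the survey \cite{CR}). There, solutions converge to the stationary state for \emph{every} $b<0$, as was recently proved in \cite{Bh,RFI}. Since Brunel and Hakim \cite{BH}, inhibitory oscillations in that model have been obtained by adding a synaptic delay. They have been studied through a reduced delay equation for the centre of a Gaussian wave \cite{IRSS}, and in the limit of large delay \cite{CCR,RS}.

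In computational neuroscience, it is known that spike initiation creates a phase lag which contributes to fast rhythms \cite{FHVB,GBW}. Oscillations with instantaneous inhibition have been found for quadratic neurons by simulations and mean-field reductions \cite{dVT,FHT}. Rigorous constructions of periodic solutions concern other mean-field models: a Hopf bifurcation for neurons with random jumps \cite{CTV}, and a slow-fast reduction for the FitzHugh--Nagumo model \cite{LP}. The solutions built here have large amplitude, exist for a half-line of connectivities, and are stable for the full equation. To our knowledge, no periodic solution of \eqref{slif} had been constructed before.

\paragraph{Mechanism of the oscillation.}
Under strong inhibition, almost all the mass forms a Gaussian far to the left, as in \cite{IRSS}. The leak moves it to the right, and its tail sends an exponentially growing front to $+\infty$. When the inhibition starts to react, the neurons at the tip of the front are already moving very fast. Stopping them requires a pulse of inhibition so large that the whole population is thrown back. A quiet phase follows, during which a new front is built. This front depends only weakly on the previous pulse, which is the reason for stability.

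\paragraph{Organization of the paper.}
The results are stated in Section~\ref{s:main}. In Section~\ref{s:resc} we rescale the equation and define a set of states which precede a pulse. Section~\ref{s:cycle} shows that solutions return to this set. Section~\ref{s:contr} shows that the return map is a contraction and concludes the proofs. The estimates on the linear problem are proved in Appendix~\ref{app}.

\section{Assumptions, notations and main results}\label{s:main}

We consider the exponential drift
\begin{equation}\label{drift}
h(x)=-x+I+\gamma e^{\lambda x},\qquad I\in\R,\quad\gamma>0,\quad\lambda>0 .
\end{equation}
Let $u_\infty$ be the stationary density for $b=0$, and $\Lw=L^2(\R,u_\infty^{-1}dx)$. The function $u_\infty$ is comparable to $e^{-(x-I)^2/2}$ at $-\infty$ and to $e^{-\lambda x}$ at $+\infty$.

We use two facts from \cite[Theorem 1.1 and Section 3.4]{PRS}. First, each probability density $u^0\in\Lw$ generates a unique global solution, for which $\sup_{[0,t]}\|u\|_{\Lw}$ and $\int_0^tN^2$ are bounded in terms of $t$, $b$ and $\|u^0\|_{\Lw}$. Second, by the compactness argument given there and by uniqueness, the activities converge weakly in $L^2_{\rm loc}$ when the data converge in $\Lw$.

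\begin{theorem}[Stable oscillations without delay]\label{t:main}
Assume \eqref{drift}. There is $b_0<0$ such that, for every $b\le b_0$, Eq.~\eqref{slif} has a non-constant time-periodic solution $(\bar u,\bar N)$, where $\bar u(t)\in\Lw$ is a probability density and $\bar N$ is continuous.

Moreover, there are $\mu_b>0$ and a neighbourhood of the orbit of $\bar u$ in $\Lw$ with the following property. For each probability density $u^0$ in this neighbourhood, there is $t_0\in\R$ such that
\begin{equation}\label{stab}
\|u(t)-\bar u(t+t_0)\|_{L^1}+|N(t)-\bar N(t+t_0)|\le C(u^0)\,e^{-\mu_bt},\qquad t\ge1,
\end{equation}
and $C(u^0)\to0$ when $u^0$ tends to a point of the orbit.
\end{theorem}

The basin of attraction also contains the explicit set of data $\Sigma$ of Section~\ref{s:states}. To describe the solution, we define a large parameter $\beta$ by
\[
\lambda|b|\,\Psi(\lambda\beta)=1,\qquad\Psi(s)=\frac1{\sqrt{2\pi}}\int_s^\infty e^{-r^2/2}dr,\qquad\text{so that}\quad\lambda\beta\sim\sqrt{2\log|b|}.
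\]
We denote by $\mathcal K:\R\to(0,\infty)$ the inverse of the exponential integral $\Ei$. Thus $\mathcal K'=\mathcal Ke^{-\mathcal K}$.

\begin{theorem}[Period and shape of the pulses]\label{t:asym}
As $b\to-\infty$, the solution of Theorem~\ref{t:main} satisfies the following.
\begin{enumerate}
\item[\rm(i)] Its minimal period is
\[
T_b=\frac{\log\beta+2\log\log\beta+o(1)}{\lambda^2\beta}\sim\frac{\log\log|b|}{2\lambda\sqrt{2\log|b|}}.
\]
\item[\rm(ii)] Its maximal, mean and minimal activities are
\[
\max\bar N\sim\frac{2\log|b|}{e\lambda|b|},\qquad
\frac1{T_b}\int_0^{T_b}\bar N\sim\frac{\sqrt{2\log|b|}}{|b|},\qquad
\min\bar N\sim\frac{2\sqrt{2\log|b|}}{|b|\log\log|b|}.
\]
\item[\rm(iii)] For a suitable origin of time, and locally uniformly in $s\in\R$,
\[
\frac{\lambda|b|}{2\log|b|}\,\bar N\Big(\frac s{2\log|b|}\Big)\longrightarrow\mathcal K'(s).
\]
\end{enumerate}
\end{theorem}

The frequency of the population therefore tends to infinity, while the firing rate of each neuron tends to zero. This is the type of rhythm described in \cite{BH}, obtained here without any synaptic time scale.

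In the proofs, $\beta$ is large and $o(1)$ refers to $\beta\to\infty$. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $I,\gamma,\lambda$. We set
\begin{gather*}
\eps=\frac1\beta,\qquad\alpha=\frac\eps{\lambda^2},\qquad\ell=\log\beta,\qquad L=\sqrt{\log\ell},\qquad\kappa=\frac{L\beta}\ell,\\
k=\beta^{-1/100},\qquad y_0=\frac{\eps\ell}{20},\qquad z_0=-\ell-\tfrac32\log\ell,\qquad m_*=1-\log4 .
\end{gather*}
We fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{The rescaled problem}\label{s:resc}

\subsection{Change of variables and reference profiles}

Let $\xi_0=\log(\lambda\beta/\gamma)$ and $\xi_1=\xi_0-\lambda I$; both equal $\ell+O(1)$. We use the variables $\tau=\lambda^2\beta t$, $\xi=\lambda x-\xi_0$, $y=e^{-\xi}$, and the unknowns
\[
P=\lambda|b|\int_x^\infty u,\qquad A=\frac{|b|N}{\lambda\beta},\qquad K(\tau)=k+\int_0^\tau A,\qquad G=K+P .
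\]
We write $f(\tau,\infty)$ for the value of $f$ at $\xi=+\infty$, that is at $y=0$. With $H(\xi)=e^\xi-\alpha(\xi+\xi_1)$ and $\cL=\partial_\tau+(H-A)\partial_\xi-\eps\partial_\xi^2$, Eq.~\eqref{slif} becomes
\begin{equation}\label{eqG}
\cL P=-A\one_{\xi>-\xi_0},\qquad\cL G=A\one_{\xi<-\xi_0},\qquad G(\tau,\infty)=K(\tau).
\end{equation}
As in \cite{Bh,RFI}, we also use a frame which follows the inhibition,
\begin{equation}\label{eqm}
m'=A-1-\alpha(m-\xi_1),\qquad z=\xi+m(\tau).
\end{equation}
The value $m(0)$ is free. In this frame, $\cL=\partial_\tau+(e^{z-m}-1-\alpha z)\partial_z-\eps\partial_z^2$.

The first reference profile is the Gaussian tail
\[
\Gamma(z)=\lambda|b|\,\Psi(\lambda\beta+z/\lambda),\qquad q_\Gamma=-\eps\Gamma'/\Gamma,\qquad V_\Gamma=2q_\Gamma-1-\alpha z .
\]
It satisfies $\Gamma(0)=1$ and $\eps\Gamma''=-(1+\alpha z)\Gamma'$. Hence, for any function $R$,
\begin{equation}\label{eqR}
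\cL(\Gamma R)=\Gamma\big[R_\tau+(V_\Gamma+e^{z-m})R_z-\eps R_{zz}-\beta q_\Gamma e^{z-m}R\big].
\end{equation}
The usual bounds on Mills' ratio give, for $z\le0$,
\[
\Gamma\le Ce^{-\beta z},\qquad0<q_\Gamma\le\min(2,V_\Gamma),\qquad c\eps\le V_\Gamma\le C(1+\eps|z|),
\]
and the derivatives of $q_\Gamma$ and $V_\Gamma$ are $O(\eps)$. On $[-\sqrt\beta,0]$, both functions equal $1+O(\eps+\eps|z|)$.

The second profile describes the front. Let $q_*$ be the positive root of $q^2+e^\xi q=1$, and set
\[
\Phi_*=\int_\xi^\infty q_*=\log\frac{1+q_*}{1-q_*}-q_*,\qquad V_*=e^\xi+2q_*=\sqrt{4+e^{2\xi}},\qquad n_*=-\frac{q_*'}{q_*}=\frac{e^\xi}{V_*}.
\]
We have $q_*=2y/(1+\sqrt{1+4y^2})$, whence $\log(1+y)\le\Phi_*\le\log(1+2y)$. At $-\infty$, the function $\Phi_*+\xi+m_*$ and its derivatives are $O(e^\xi)$. We put $v_*=\exp\big(\beta(\Phi_*+m_*-m)\big)$.

\subsection{The linear problem with a given input}

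An \emph{input} on $[\sigma,\tau]\subset[0,2\ell]$ is a pair $(K,j)$. Here $K$ is continuous and non-decreasing with $K(\tau)-K(\sigma)\le3\ell$, and $j=1+\vartheta\one_{[1,2]}$ with $|\vartheta|\le\frac12$. The factor $j$ is a change of clock; it equals $1$ until Section~\ref{s:contr}. Given a Brownian motion $\mathsf B$, let $M_s=\int_\sigma^s\sqrt{2\eps j}\,d\mathsf B$ and $M^*=\max_{[\sigma,\tau]}|M|$. Then
\begin{equation}\label{tail}
\mathbb P(M^*\ge r)\le4\exp\Big(-\frac{\beta r^2}{6(\tau-\sigma)}\Big).
\end{equation}
We solve $dY_s=jH(Y_s)ds-dK+dM$ pathwise and backward from $Y_\tau=\xi$, and we set
\[
\eta_s=e^{-Y_s},\qquad\cS_{\tau,\sigma}f(\xi)=\E f(Y_\sigma).
\]
This is the solution operator of $\partial_\tau+(jH-K')\partial_\xi-j\eps\partial_\xi^2$. The backward characteristics do not explode, so the bounded solutions of \eqref{eqG} are given by Duhamel's formula
\begin{equation}\label{duh}
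G(\tau)=\cS_{\tau,\sigma}G(\sigma)+\int_\sigma^\tau\cS_{\tau,s}\one_{\xi<-\xi_0}\,A(s)\,ds,
\end{equation}
and by the analogous formula for $P$.

To compare two inputs such that $|\tilde\vartheta-\vartheta|+\operatorname{osc}(\tilde K-K)\le D$, we interpolate linearly between them with a parameter $\theta\in[0,1]$. We write $\xi_-=\max(-\xi,0)$. The next two lemmas hold up to $y=0$.

\begin{lemma}[Characteristics]\label{l:char}
There is a function $F(s)=K(\sigma)-K(s)+M_s+O\big(\eps\ell(\ell+M^*+\xi_-)\big)$ such that
\begin{equation}\label{flow}
\eta_se^{F(s)}=ye^{F(\tau)}+\int_s^\tau e^Fj,\qquad\partial_y\eta_\sigma=\exp\Big(F(\tau)+\alpha\int_\sigma^\tau j\Big).
\end{equation}
We have $|\partial_\xi Y|+|\partial_\xi F|\le C$, $|\partial_\theta Y|\le CD(1+M^*+\xi_-)$ and
\[
\big|\partial_\theta\big(F(s)+K(s)-K(\sigma)\big)\big|\le CD\big(M^*+\eps\ell(\ell+\xi_-)\big).
\]
For $p\in\{\beta,2\beta\}$ and $\xi\ge-5\ell$, with $\Lambda(s)=K(\sigma)-K(s)+\eps p(s-\sigma)$,
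\begin{equation}\label{mom}
\E\big[(1+M^*)\eta_\sigma^p\big]\le C^\beta\Big(ye^{\Lambda(\tau)}+\int_\sigma^\tau e^\Lambda\Big)^p .
\end{equation}
\end{lemma}

The second lemma shows that an exponentially small term has exponentially small derivatives.

\begin{lemma}[Smoothing]\label{l:smooth}
Let $f$ be measurable with $|f|\le(\beta(1+y))^{C\beta}$. Let $\partial$ be a product of distinct operators among $\partial_\xi$, $\partial_y$ and $D^{-1}\partial_\theta$. Then
\[
|\partial\,\cS_{\tau,\sigma}f|\le\beta^Ce^{C\xi_-}(\tau-\sigma)^{-r}\big(\cS_{\tau,\sigma}|f|\big)^{1-\eps},
\]
with $r=\frac12$ if $\partial=\partial_\xi$ or $\partial=D^{-1}\partial_\theta$, and $r=3$ otherwise.
\end{lemma}

\subsection{The states which precede a pulse}\label{s:states}

Fix a constant $\theta_0\in(0,\frac12)$ such that $4\eps\theta_0\le V_\Gamma$, and define the weights
\begin{gather*}
\omega(z)=L\beta e^z+\eps e^{\theta_0z}+e^{\kappa(z-z_0)},\qquad
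\omega_1(z)=L\sqrt\beta\,\big(\omega(z+2)+\eps e^{\theta_0z/2}\big),\\
B(\xi)=e^{\beta^{1/4}}(1+4y)^\beta .
\end{gather*}
Let $\Sigma$ be the set of pairs $(m,P)$, where $P$ comes from a probability density in $\Lw$, such that $|m-m_*|\le\ell^{-1/2}$ and
\begin{enumerate}
\item[(S1)] $|P-\Gamma|\le\Gamma\omega$ for $z=\xi+m\le-\ell/2$;
\item[(S2)] $P+|P_\xi|\le B$ on $\R$;
\item[(S3)] for $y\le y_0$, the function $W=\eps P_y/(k+P)$ satisfies $|W-1|\le\ell^{-1/2}$ and $|W_\xi|\le\eps^{1/3}$.
\end{enumerate}
Bounds on derivatives are understood as Lipschitz bounds. An element of $\Sigma$ is
\begin{equation}\label{example}
m=m_*-\eps\log k,\qquad P=\Gamma^{\chi(z+\ell/3)}\,\big(ke^{\beta\Phi_*}-k\big)^{1-\chi(z+\ell/3)}.
\end{equation}
Indeed $ke^{\beta\Phi_*}=v_*$, and $\log(\Gamma/v_*)=O(\beta^{2/3})$ where the cutoff varies, so that $P$ is decreasing.

Given two states, or two solutions, we denote by $\delta f=\tilde f-f$ a difference at equal $\xi$, and by $\delta_zf$ a difference at equal $z$. The distance on $\Sigma$ is
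\begin{equation}\label{dist}
d=\max\Big\{|\delta m|,\ \sup_{y\le y_0}|\delta W|,\ \sup_{z\le-\ell/2}\frac{|\delta_zP|}{\Gamma\omega_1},\ \sup_\R\frac{|\delta P|}B\Big\}.
\end{equation}

\section{Estimates along one cycle}\label{s:cycle}

Let $(m(0),P(0))\in\Sigma$. We split $G=G^p+G^f+E$, where
\[
G^p=k+\cS_{\tau,0}\big[\chi(2y/y_0)P(0)\big],\qquad G^f=\cS_{\tau,0}\big[(1-\chi(y))P(0)\big].
\]
The part $G^p$ produces the pulse, and $G^f$ produces the next front. The remainder $E$ contains the reset term of \eqref{duh}, and $E(0)$ is supported in $y_0/2\le y\le2$.

We write $K_p=G^p(\tau,\infty)$ and $A_p=K_p'$, and we define $K_f$, $A_f$ in the same way. Letting $\xi\to\infty$ in the equation gives $A_p=G^p_y(\tau,\infty)$, and likewise for the other parts. Since $G^f$ is non-decreasing in $y$, we have $A_f\ge0$. The length of the cycle is defined as
\[
T=\min\big(\tau^*,\ \inf\{\tau:K_f(\tau)=k\}\big),\qquad\tau^*=\ell+2\log\ell+1 .
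\]
Let $\cQ=\{y=0,\ 0<\tau\le T\}\cup\{\tau=T,\ y\le\beta^{3/2}\}$. We say that $f$ is \emph{negligible} on a part of $\cQ$ if $|f|+|f_\xi|\le e^{-c\beta/\ell}(1+3y)^\beta$ there, and if $|f_y|+|\partial_\xi f_y|$ obeys the same bound when $y\le1$.

\subsection{The pulse}

\begin{prop}\label{p:pulse}
We have $T>\ell/4$. The function $E$ is negligible on $\cQ$, and $G^f$ is negligible on $\cQ\cap\{\tau\le\ell/4\}$. On $[0,T]$ we have $A\le\beta^C$ and
\begin{gather}
K_p'=\beta wK_pe^{-K_p},\qquad w=1+O(\ell^{-1/2}),\label{ode}\\
S(\tau):=\int_0^\tau e^{k-K}\le\frac{y_0}4,\qquad\int_0^\tau e^{s-K(s)}ds\le C,\qquad m=m_*+K-\tau+o(1)\ge-2.\label{Sm}
\end{gather}
For $\frac14\le\tau\le T$,
\begin{equation}\label{Ktail}
K=\ell+\log\ell+\log\tau+o(1),\qquad A_p=\frac{1+o(1)}\tau .
\end{equation}
\end{prop}

\begin{proof}
We work on the largest initial interval of $[0,T]$ on which $K\le3\ell$ and $S\le y_0/4$.

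\emph{The small terms.} Consider a point where $y\le\ell$ and $S+ye^{k-K}\le y_0/3$. By \eqref{flow}, $\eta_0\le\frac{y_0}3e^{2M^*+o(1)}$. Using (S2) and \eqref{tail}, we obtain
\[
\cS_{\tau,0}E(0)\le\E\Big[\exp\big(\beta^{1/4}+\min(8\beta,\ell e^{2M^*})\big)\one_{M^*\ge1/6}\Big]\le e^{-c\beta/\tau},
\]
because $\beta^{1/4}+\min(8\beta,\ell e^{2r})=o(\beta r^2/\ell)$ uniformly for $r\ge\frac16$. Similarly, $Y_s<-\xi_0$ forces $M^*\ge1$, so that
\begin{equation}\label{reset}
\cS_{\tau,s}\one_{\xi<-\xi_0}\le e^{-c\beta/(\tau-s)}\qquad\text{for }y\le\ell .
\end{equation}
Next, (S2) gives
\begin{equation}\label{f0}
G^f(0)+|G^f_\xi(0)|\le C^\beta y^\beta\one_{y\ge1}.
\end{equation}
By \eqref{mom}, $K_f\le(C\beta^{1/4}\min(\tau,y_0))^\beta$ for $\tau\le\ell/4$. Lemma~\ref{l:smooth} now gives the negligibility of $E$ and $G^f$ at $y=0$. Since $K_f\le k$, it also gives $A_f\le\beta^C$ at later times.

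\emph{The equation for $K_p$.} The event $\{M^*>\eps^{1/3}\}$ contributes $O(e^{-\beta^{1/4}})$ to the expectations which define $K_p$ and $A_p$. On its complement, and for $y=0$, we have $\eta_0=S(1+O(\eps^{1/3}))\le y_0/2$. There $G^p(0)=G(0)$ and $G_y(0)=\beta WG(0)$. By \eqref{flow},
\begin{equation}\label{w0}
w_0:=\frac{A_pe^{K-k}}{\beta K_p}=\E^*\big[W(\eta_0)e^{\hat F}\big]+O(\eps),\qquad\hat F=F(\tau)+K-k+\alpha\int_0^\tau j=O(\eps^{1/3}).
\end{equation}
Here $\E^*$ is the expectation with density proportional to $G(0,Y_0)\one_{M^*\le\eps^{1/3}}$. This proves \eqref{ode} with $w=w_0\exp(k-K_f-E(\tau,\infty))$.

Therefore $\Ei(K_p)=\Ei(k)+\beta\int_0^\tau w$, where $\Ei(k)=\log k+O(1)$. Since $\Ei(s)\sim e^s/s$ at infinity, we get $K\le2\ell$ and \eqref{Ktail}. By \eqref{w0},
\[
S=(1+o(1))\,\eps\log(K_p/k)\le(1+o(1))\,y_0/5 .
\]
So our interval is the whole of $[0,T]$, and $T>\ell/4$. The estimate on $m$ follows from \eqref{eqm} and \eqref{Ktail}. To bound $\int e^{s-K}$, we use $e^{\ell/4}S\le1$ on $[0,\ell/4]$ and \eqref{Ktail} afterwards.

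Finally, let $\tau=T$. The first step applies to all $y\le\ell$, because $e^{-K(T)}\le C\eps/\ell^2$. For $y\ge\ell$, it suffices to use $E(0)\le10^\beta$, $A\le\beta^C$ and Lemma~\ref{l:smooth}.
\end{proof}

Let $\tau_1\in[L-1,L+1]$. We record two rough bounds, valid for $z\ge-\ell$:
\begin{equation}\label{rough}
G^f(\tau)\le C^\beta(1+e^{-z})^\beta\quad(0\le\tau\le T),\qquad G^f(\tau_1)\le C^\beta e^{-\beta\min(z,m)}.
\end{equation}
The first follows from \eqref{f0}, \eqref{mom} and \eqref{Sm}. At time $\tau_1$, the same inequalities give both $G^f\le C^\beta(e^{-z}+e^Ly_0)^\beta$ and $G^f\le C^\beta\big(e^{2L}(e^{-z}+y_0)\big)^{2\beta}$. We use the former for $z\le\ell/2$ and the latter for $z\ge\ell/2$.

We also have
\begin{equation}\label{rem}
|P-G^f|+|\partial_\xi(P-G^f)|\le C^\beta e^\xi\le e^{-\beta}\Gamma\omega\qquad\text{for }\tau=T,\ z\le-\ell/2 .
\end{equation}
Indeed, $P-G^f=\cS_{\tau,0}[\chi(y)P(0)]-\int_0^\tau\cS_{\tau,s}\one_{\xi>-\xi_0}A\,ds$. The data in this formula are bounded by $C^\beta$ and supported in $\xi\ge-\xi_0$. A characteristic issued from $\xi\le-20\ell$ reaches this set only if $M^*\ge|\xi|/2$. We conclude with \eqref{tail} and Lemma~\ref{l:smooth}.

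\subsection{The Gaussian part}

\begin{lemma}\label{l:bulk}
There is a constant $c_0>0$ with the following property. Let $\bar\omega\in\{\omega,\omega_1\}$, $\mu\ge0$ and $g(\tau)\ge0$. Let $f$ be bounded on $\{0\le\tau\le T,\ z\le-\ell/2\}$, with
\[
|\cL f|\le(c_0\mu V_\Gamma+g)\Gamma\bar\omega,\qquad|f|\le\mu\Gamma\bar\omega\ \text{ at }\tau=0,\qquad|f|\le\tfrac\mu2\Gamma\bar\omega\ \text{ at }z=-\ell/2 .
\]
Then $|f|\le\big(\mu e^{-c\eps\tau}+\int_0^\tau g\big)\Gamma\bar\omega$.
\end{lemma}

\begin{proof}
Since $V_\Gamma\ge c\eps$, the maximum principle reduces the claim to $\cL(\Gamma\bar\omega)\ge4c_0V_\Gamma\Gamma\bar\omega$. We use \eqref{eqR} and $m\ge-2$.

For $z\ge-\sqrt\beta$ we have $V_\Gamma\bar\omega'-\eps\bar\omega''\ge\bar\omega'/2\ge\theta_0\bar\omega/4$. Moreover $\beta e^z\bar\omega=o(\bar\omega')$: if $z\le z_0+1$ then $\beta e^z=o(1)$, and otherwise $\bar\omega'\ge\kappa\bar\omega/2$ while $\beta e^z\le\sqrt\beta$.

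For $z\le-\sqrt\beta$, the term of $\bar\omega$ with the smallest exponent exceeds the others by a factor $e^{c\sqrt\beta}$, and $\beta e^z=o(1)$. The inequality then follows from the choice of $\theta_0$.
\end{proof}

\begin{prop}\label{p:bulk}
Let $R=G^f/\Gamma$. For $z\le-\ell/2$ and $0<\tau\le T$,
\begin{equation}\label{R1}
|R-1|\le e^{-c\eps\tau}\omega,\qquad|R_z|\le C\beta\big(1+\sqrt{\eps/\tau}\big)\big(1+\omega(z+1)\big).
\end{equation}
If in addition $1\le\tau\le L+1$, then
\begin{equation}\label{R2}
\sqrt\eps\,|R_z|+\eps|R_{zz}|\le C\omega(z+1).
\end{equation}
\end{prop}

\begin{proof}
We have $|\cL\Gamma|\le CL^{-1}V_\Gamma\Gamma\omega$. On $[-\ell/2,0]$, \eqref{rough} gives $R\le C^\beta$, whereas $\omega\ge e^{L\beta/2}$. Lemma~\ref{l:bulk}, with $f=G^f-\Gamma$ and $\mu=1$, gives the first bound.

The other two are the standard interior estimates for \eqref{eqR}, on cylinders which follow the curves $\dot z=V_\Gamma(z)$. For \eqref{R1} we take the duration $r=\min(\tau,\eps)$ and the width $\sqrt{\eps r}$. For \eqref{R2} we take the duration $\frac12$ and the width $\sqrt\eps$, and we consider $R-1$. In this case $m\ge\ell$ by \eqref{Ktail}, so the potential and the source are $O(e^z)$. In both cases the rescaled coefficients are bounded together with their space derivatives.
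\end{proof}

\subsection{The front}

The neurons which start the next pulse are, at time $\tau_1$, near $z=z_0-\frac12\log\ell+\tau_1$. There $G^f$ is very close to $\Gamma$. We therefore keep $G^f$ in a window containing this point, and we replace it by $v_*$ elsewhere. Let
\[
\chi_1(z)=\chi(z-z_0+6)\,\chi(1-4\ell-z).
\]
It equals $1$ on $[-4\ell,z_0-5]$ and vanishes outside $[-4\ell-1,z_0-4]$. For $\tau\ge\tau_1$ we define
\begin{gather*}
v=\cS_{\tau,\tau_1}\big[v_*(G^f/v_*)^{\chi_1}\big],\qquad\phi=\eps\log(v/v_*),\\
q=-\eps v_\xi/v,\qquad n=-q_\xi/q,\qquad V=H-A+2q,\qquad\varrho=\log(q/q_*),\qquad\nu=n-n_* .
\end{gather*}
At time $\tau_1$,
\begin{equation}\label{phi1}
\phi=\chi_1\big[\eps\log R+(\eps\log\Gamma+z)-(\Phi_*+\xi+m_*)\big].
\end{equation}
On the support of $\chi_1$, the last two terms are $O(\eps\ell^2)$ in $C^2$, and $\omega(z+3)\le CL\ell^{-3/2}$. Proposition~\ref{p:bulk} yields
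\begin{equation}\label{phi2}
|\phi|\le C\eps\ell^2,\qquad|\phi_\xi|\le\sqrt\eps,\qquad|\phi_{\xi\xi}|\le\ell^{-5/4}\qquad\text{at }\tau=\tau_1 .
\end{equation}
By the Hopf--Cole transform,
\begin{equation}\label{HJ}
\phi_\tau=(H-A)q+q^2-\eps q_\xi+m',\qquad q_\tau+\big((H-A)q+q^2\big)_\xi=\eps q_{\xi\xi}.
\end{equation}
All our estimates on this Burgers equation come from one comparison lemma. We set $\psi(\xi)=(1+e^{-\xi/2})^{-1}$.

\begin{lemma}\label{l:transp}
On $[\tau_1,T]\times\R$, let $\cM=\partial_\tau+U\partial_\xi-\eps\partial_\xi^2$, where $U\ge\frac12(1+e^\xi)-A_f$ and $U$ grows at most linearly at $-\infty$. Then $\cM\psi\ge\frac19e^{\xi/2}-A_f\psi$. Assume that $f$ grows at most linearly and that, for some function $p\ge0$, some number $a\ge0$ and some $g(\tau)\ge0$,
\[
|\cM f+pf|\le\big(Ce^{\xi/2}+\ell^{-1}\big)|f|+a\,e^{\xi/2}/\tau+g(\tau).
\]
Then $|f|\le C'\big(a\psi/\tau+\sup|f(\tau_1)|+\int_{\tau_1}^\tau g\big)$.
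\end{lemma}

\begin{proof}
The first claim follows from $(1+e^\xi)\psi'\ge\frac14e^{\xi/2}$ and $|\psi''|\le\psi'\le\psi\le e^{\xi/2}$. Let
\[
Z=\exp\big(C_1\psi+(C_1+1)K_f+\tau/\ell\big),\qquad\bar f=Z\Big(\frac{10a\psi}\tau+\sup|f(\tau_1)|+\int_{\tau_1}^\tau g\Big).
\]
Then $\cM Z\ge(\frac{C_1}{10}e^{\xi/2}+A_f+\ell^{-1})Z$. Since $\eps$ and $1/\tau_1$ are small,
\[
\cM\bar f\ge\big(\tfrac{C_1}{10}e^{\xi/2}+\ell^{-1}\big)\bar f+a\,e^{\xi/2}/\tau+g .
\]
We take $C_1=10C$ and apply the maximum principle to $(\pm f-\bar f)/Z$, for which the zeroth order term has the good sign. The behaviour at infinity is controlled by the Lyapunov function $1+\xi^2$.
\end{proof}

\begin{prop}\label{p:burg}
For $\tau_1\le\tau\le T$,
\begin{gather}
|\varrho|\le C(\psi/\tau+k),\qquad|\nu|\le C(\psi/\tau+\ell^{-5/4}),\qquad|1-n|\le C\sqrt y\ \text{ for }\xi\ge2,\label{burg}\\
\eps\log v(\tau,\infty)=m_*-m+O(1/\tau).\label{vinf}
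\end{gather}
\end{prop}

\begin{proof}
Let $\cL_V=\partial_\tau+V\partial_\xi-\eps\partial_\xi^2$ and $\cM=\cL_V+2\eps n\partial_\xi$. From \eqref{HJ},
\begin{equation}\label{eqn}
\cL_V\log q=\eps n^2-H',\qquad\cM n=e^\xi(1-n)+\alpha n+2qn^2 .
\end{equation}
We subtract the identities $V_*n_*=e^\xi$ and $V_*n_*'=e^\xi(1-n_*)+2q_*n_*^2$, and find
\begin{align*}
\cL_V\varrho&=(V-V_*)n_*+\alpha+\eps(n^2-n_*'),\\
\cM\nu+e^\xi\nu&=2q(2n_*+\nu)\nu+2(q-q_*)n_*^2-(V-V_*+2\eps n)n_*'+\alpha n+\eps n_*'',
\end{align*}
where $V-V_*=-A-\alpha(\xi+\xi_1)+2q_*(e^\varrho-1)$.

For fixed $\beta$, the functions $\varrho$ and $\nu$ are bounded a priori (Appendix~\ref{app}). By comparison on short time intervals, the bounds \eqref{burg} can only deteriorate continuously. We may thus argue by continuation, and assume $|\varrho|\le\frac1{10}$ and $|\nu|\le\psi+\frac1{3\ell}$.

We know that $|A-A_f|\le2/\tau$, $\int A_f\le k$ and $V_*\ge\frac2{\sqrt5}(1+e^\xi)$. So both operators satisfy the assumption of Lemma~\ref{l:transp}. Since $n_*+|n_*'|\le C\min(1,e^\xi)$,
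\[
|\cL_V\varrho|\le Ce^{\xi/2}\big(|\varrho|+1/\tau\big)+A_f+C\eps .
\]
With \eqref{phi2}, this gives the bound on $\varrho$. In turn,
\[
|\cM\nu+e^\xi\nu|\le(Ce^{\xi/2}+\ell^{-1})|\nu|+C\big(e^{\xi/2}/\tau+A_f+k\big),
\]
which gives the bound on $\nu$. Both improve on our assumption, because $\tau_1\to\infty$.

By \eqref{eqn}, $(\cM+e^\xi)(1-n)$ is bounded. For $\xi\ge2$ we have $V+2\eps n\le e^\xi+3$, hence $(\cM+e^\xi)e^{-\xi/2}\ge c$. The third bound follows by comparison.

At the point $\xi=-2\ell$ we have $q=1+O(k)$, so \eqref{HJ} gives $|\phi_\tau|\le Ck(1+A)$. Hence $|\phi(\tau,-2\ell)|\le Ck\ell$. Integrating $\phi_\xi=q_*-q$ from this point to $+\infty$ proves \eqref{vinf}.
\end{proof}

We now show that the modification made outside the window has no effect near $+\infty$.

\begin{prop}\label{p:front}
The function $E^f=G^f-v$ is negligible on $\cQ\cap\{\tau\ge\ell/4\}$. Moreover,
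\begin{equation}\label{T}
K_f(T)=k,\qquad m(T)=m_*+O(1/\ell),\qquad T=\ell+2\log\ell+o(1),
\end{equation}
and $v(T)\le(1+3y)^\beta$ for $y\le\beta^{3/2}$.
\end{prop}

\begin{proof}
At time $\tau_1$, $E^f$ vanishes for $z\in[-4\ell,z_0-5]$, and $\log(\Gamma/v)=O(\ell^2)$ on $[-4\ell-1,-\ell/2]$. By \eqref{R1} and \eqref{rough},
\begin{equation}\label{env}
|E^f(\tau_1)|\le\bar E:=v\,e^{\kappa(\min(z,m)-z_0+10)}+e^{-3.9\beta\ell-2\beta z}.
\end{equation}
To propagate the first term, we use $\cL(vf)=v\cL_Vf$. By \eqref{eqm}, \eqref{burg} and $A\ge0$,
\[
\cL_V\big(m-\tau-\log(1+y)\big)=m'-1+\frac V{1+e^\xi}\ge-Ce^{\xi/2}-Ck .
\]
Let $\varpi=m-\tau-\log(1+y)+C_1(\psi+K_f)+C_2L\tau/\ell$. We have $\eps\kappa=L/\ell$. For suitable $C_1$ and $C_2$, the first claim of Lemma~\ref{l:transp} gives $\cL_V\varpi\ge\eps\kappa\varpi_\xi^2$. Thus $ve^{\kappa\varpi}$ is a supersolution, and the first term of $\bar E$ contributes at most $v\exp\big(\kappa(m-\tau-z_0+CL)\big)$ at time $\tau$. For $\tau\ge\ell/4$, \eqref{Sm} and \eqref{Ktail} give
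\[
m-\tau-z_0=2m-\tfrac12\log\ell+O(1),
\]
and we recall that $L=o(\log\ell)$.

By \eqref{mom} and $m(\tau_1)\ge\ell$, the second term contributes at most $e^{(-1.9+o(1))\beta\ell}(1+y)^{2\beta}$. Altogether,
\begin{equation}\label{envT}
\cS_{\tau,\tau_1}\bar E\le v\,e^{\kappa(2m-10)}+e^{-\beta}(1+y)^\beta\qquad\text{for }\ell/4\le\tau\le T,\ y\le\beta^{3/2}.
\end{equation}

Take $y=0$. If $m\ge1$, then $v\le e^{-\beta m}$ by \eqref{vinf}. If $m\le1$, then \eqref{envT} and $K_f\le k$ imply $v\le2k$. In both cases the right-hand side of \eqref{envT} is at most $e^{-\kappa}$, and $m\ge m_*-C/\ell$. This excludes $T=\tau^*$, which would give $m(T)=m_*-1+o(1)$. Hence $K_f(T)=k$, and \eqref{T} follows from \eqref{vinf}, \eqref{Sm} and \eqref{Ktail}.

At time $T$ and for $y\le\beta^{3/2}$, \eqref{burg} gives
\[
\int_\xi^\infty q\le\log(1+2y)+C\min(y,1)/\ell\le\log(1+3y).
\]
This is the bound on $v(T)$. The negligibility of $E^f$ follows from \eqref{envT} and Lemma~\ref{l:smooth}.
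\end{proof}

\subsection{The return map}

\begin{prop}\label{p:return}
The state $\Pi(m(0),P(0)):=(m(T),P(T))$ belongs to $\Sigma$. It satisfies each inequality in the definition of $\Sigma$ with the right-hand side multiplied by $1-\eps$.
\end{prop}

\begin{proof}
The condition on $m$ follows from \eqref{T}, and (S1) from \eqref{R1} and \eqref{rem}. For $y\ge\beta^{3/2}$, the last two estimates give $P+|P_\xi|\le C\beta\Gamma\le C\beta(2y)^\beta$. For $y\le\beta^{3/2}$, the decomposition $G=G^p+v+E^f+E$ gives $P+|P_\xi|\le\beta^C(1+3y)^\beta$. This proves (S2).

Since $K_f(T)=k$, we may write
\[
k+P(T)=v+\rho,\qquad\rho=(G^p-K_p)+\big(E-E(T,\infty)\big)+E^f .
\]
By (S3), $|G^p_y(0)|+|\partial_\xi G_y^p(0)|\le\beta^{1+1/15}$. As $e^{-K(T)}\le\eps$, \eqref{flow} gives $|\rho_y|+|\partial_\xi\rho_y|\le\beta^{1/10}$ for $y\le y_0$. On this set we also have $v\ge k/2$ and $|v_\xi/v|\le C\ell$. The new function $W$ is therefore
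\begin{equation}\label{Wnew}
W=\frac{e^\xi q+\eps\rho_y/v}{1+\rho/v}=e^\xi q+O(\eps^{4/5}),
\end{equation}
and the error has the same size after one derivative in $\xi$. By \eqref{burg}, $e^\xi q=1+O(1/\ell)$ and $\partial_\xi(e^\xi q)=e^\xi q(1-n)=O(\sqrt{y_0})$. This proves (S3).
\end{proof}

\section{Existence and stability of the periodic solution}\label{s:contr}

\subsection{Contraction of the return map}

Consider two states of $\Sigma$ at distance $d$, with cycles of lengths $T$ and $\tilde T$. By \eqref{T}, $\delta T=o(1)$. A small shift in time changes a pulse considerably, so we align both ends of the cycles. We reparametrize the second solution by $\tau\mapsto\int_0^\tau j$, with $j=1+\delta T\,\one_{[1,2]}$. Both solutions are then defined on $[0,T]$, with inputs $(K,1)$ and $(\tilde K,j)$. The functions $\tilde A$, $\tilde A_p$, $\tilde A_f$ denote derivatives in the new time. We start both $v$ and $\tilde v$ at the new time $\tau_1=L$.

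\begin{prop}\label{p:contr}
The images of the two states by $\Pi$ are at distance at most $(1-\eps)d$. Moreover, $|\delta T|+\int_0^T|\delta A|\le C\ell^3d$.
\end{prop}

\begin{proof}
We introduce
\[
D=d+|\delta T|+\int_0^T\big(|\delta A|+|\delta A_f|\big),\qquad X=d+|\delta T|+\frac D{\ell^3}+\ell\int_0^T|\delta A_f| .
\]
We estimate all the differences in terms of $X$, and then we show that $X\le Cd$. By \eqref{eqm}, $|\delta m|\le CD$ and
\begin{equation}\label{dm}
\delta m(\tau)=\delta m(0)+\delta K(\tau)-\delta T+O(\eps\ell D)\qquad\text{for }\tau\ge2 .
\end{equation}

\emph{Step 1. The small terms.} We write
\[
\tilde\cS\tilde f-\cS f=\tilde\cS\,\delta f+\int_0^1\partial_\theta\cS^\theta f\,d\theta .
\]
By convexity, the interpolated inputs satisfy the two integral bounds of \eqref{Sm}, up to a factor $1+o(1)$. Also $|\delta P(0)|\le dB$. The estimates of Section~3.1 therefore apply to both terms. We bound $\partial_\theta$ by Lemma~\ref{l:smooth}, except for \eqref{rough}, where we differentiate under the expectation and use \eqref{f0} and \eqref{mom}.

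It follows that \eqref{rough} holds for $|\delta_zG^f|/D$, and that $|\delta_z(P-G^f)|\le e^{-\beta}D\,\Gamma\omega$ on the set considered in \eqref{rem}. It also follows that
\begin{equation}\label{dneg}
|\delta f|+|\delta f_y|\one_{y\le1}\le D\,e^{-c\beta/\ell}(1+3y)^\beta
\end{equation}
for $f=E$ on $\cQ$, and for $f=G^f$ on $\cQ\cap\{\tau\le\ell/4\}$.

\emph{Step 2. The pulse.} We interpolate $W$ linearly as well, with $G(0)=k\exp(\beta\int_0^yW)$, and we differentiate \eqref{w0}. The event $\{M^*>\eps^{1/3}\}$ contributes $O(\eps D)$, so that
\[
\partial_\theta w_0=\E^*\big[\partial_\theta(W(\eta_0)e^{\hat F})\big]+\operatorname{Cov}^*\big(W(\eta_0)e^{\hat F},\ \partial_\theta\log G(0,Y_0)\big)+O(\eps D).
\]
By (S3) and Lemma~\ref{l:char}, the first term is bounded by $2d+C\eps^{1/3}D$. In the covariance, the first variable equals $W(S)+O(\eps^{1/3})$, where $S$ is deterministic, and the second is $O(\ell D)$. Since $|\delta K_f|\le X/\ell$, we obtain
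\[
\|\delta w\|_\infty\le Cd+CX/\ell .
\]
Now $\Ei(K_p)=\Ei(k)+r$ with $r=\beta\int_0^\tau jw$, and $|\delta\log r|\le C\|\delta w\|_\infty+C|\delta T|/(1+\tau)$. The derivatives of $\log K_p$ and $K_p$ with respect to $\log r$ are $re^{-K_p}$ and $rK_pe^{-K_p}$. They are at most $C\ell$, and at most $C$ when $\tau\ge1$. Using \eqref{ode}, $\int A_p\le2\ell$ and \eqref{dneg}, we get
\begin{equation}\label{dpulse}
\int_0^T|\delta A|\le C\ell^2X,\qquad|\delta K(T)|\le Cd+\frac{CX}\ell,
\end{equation}
and, for $\tau\ge2$,
\begin{equation}\label{dquiet}
|\delta m|\le CX,\qquad|\delta A|\le\frac{CX}\tau+|\delta A_f| .
\end{equation}

\emph{Step 3. The Gaussian part.} In the variable $z$,
\[
\cL\,\delta_zG^f=(1-1/j)\,\partial_\tau\tilde G^f+(e^{z-m}-e^{z-\tilde m})\,\tilde G^f_z .
\]
We bound the first term by \eqref{eqR} and \eqref{R2}, and the second by \eqref{R1}. The weights satisfy
\[
\beta e^z\big(1+\omega(z+1)\big)\le C\omega(z+2),\qquad L\sqrt\beta\,(1+\eps|z|)\,\omega(z+2)\le CV_\Gamma\,\omega_1 .
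\]
Hence, for $z\le-\ell/2$,
\[
|\cL\,\delta_zG^f|\le C\Big[\Big(\frac{|\delta T|}L+\sqrt\eps D\Big)V_\Gamma+\frac{\eps D}{\sqrt\tau}\one_{\tau<\eps}\Big]\Gamma\omega_1 .
\]
At $z=-\ell/2$, Step 1 gives $|\delta_zG^f|\le e^{-\beta}D\,\Gamma\omega_1$. By Lemma~\ref{l:bulk},
\begin{equation}\label{dbulk}
|\delta_zR|\le\big(\mu e^{-c\eps\tau}+C\eps^{3/2}D\big)\omega_1,\qquad\mu=\max\Big(d,\ \frac{C|\delta T|}L+C\sqrt\eps D\Big)\le X .
\end{equation}
On $[L-1,L]$, the function $\delta_zR$ solves the equation of $R$ with a source $O(De^z)$. The interior estimate used for \eqref{R2} gives, at time $\tau_1$ and on the support of $\chi_1$,
\[
|\delta_zR|+\sqrt\eps\,|\partial_z\delta_zR|\le CXL^2\sqrt\beta\,\ell^{-3/2}.
\]
We insert this in \eqref{phi1}, and we pass from $\delta_z$ to $\delta$ with \eqref{phi2} and \eqref{dquiet}. With $\pi=\delta\log q$, the result is
\begin{equation}\label{dinit}
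|\delta\phi|+|\pi|\le CX\ell^{-5/4}\qquad\text{at }\tau=\tau_1 .
\end{equation}

\emph{Step 4. The front.} Taking differences in \eqref{eqn} and \eqref{HJ}, we find
\begin{align*}
\cL_V\pi+\eps(n+\tilde n)\pi_\xi&=\tilde n\,(2\delta q-\delta A),\\
\cL_V\delta\phi+\delta q\,\partial_\xi\delta\phi&=(1-\tilde q)\,\delta A-\alpha\,\delta m .
\end{align*}
By \eqref{burg}, $|\tilde n|+|1-\tilde q|\le C\min(1,e^{\xi/2})+C\ell^{-5/4}$ and $|\delta q|\le2|\pi|$. Lemma~\ref{l:transp}, with \eqref{dquiet} and \eqref{dinit}, yields
\begin{equation}\label{dfront}
|\pi|+|\delta\phi|\le CX/\tau\qquad\text{on }[\tau_1,T]\times\R .
\end{equation}
At $\tau=T$ this is a gain of a factor $1/\ell$, which expresses the loss of memory.

Next, \eqref{dneg} holds for $f=E^f$ on $\cQ\cap\{\tau\ge\ell/4\}$. If $D\ge\eps^2$, it is enough to apply Proposition~\ref{p:front} to each solution. Assume $D\le\eps^2$. At time $\tau_1$, $\delta_zE^f$ vanishes on $[-4\ell,z_0-5]$. Elsewhere, \eqref{dbulk}, \eqref{dinit} and Step 1 give $|\delta_zE^f|\le\beta^CD\bar E$. By \eqref{R1} and the proof of \eqref{rough}, $|E^f_\xi|\le\beta^C\bar E$, so $\delta E^f$ obeys the same bound as $\delta_zE^f$. After time $\tau_1$ the clocks agree, and the interpolated characteristics differ by at most $CD$. Since $\log\bar E$ is $C\beta$-Lipschitz, $\cS^\theta\bar E\le C\cS\bar E$. The claim follows from \eqref{envT} and Lemma~\ref{l:smooth}.

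\emph{Step 5. Closing the estimates.} We have $\delta K_f(T)=0$, hence $|\delta\log v(T,\infty)|\le\eps X$. Also $\partial_\tau\log v(\tau,\infty)=\beta e^{\varrho(\tau,\infty)}$. By \eqref{dfront}, for $\tau\ge\ell/4$,
\[
|\delta v_\tau(\tau,\infty)|\le C\beta k\,e^{-\beta(T-\tau)/2}\big(1+\beta(T-\tau)\big)X .
\]
Therefore $\int_0^T|\delta A_f|\le CkX$. Since $\delta\phi=\eps\,\delta\log v+\delta m$, we also get
\begin{equation}\label{dmT}
|\delta m(T)|\le CX/\ell .
\end{equation}
Then \eqref{dm} and \eqref{dpulse} give $|\delta T|\le Cd+CX/\ell$ and $D\le C\ell^2X$. Adding these bounds, we find $X\le Cd+CX/\ell$. Thus $X\le Cd$, which proves the second assertion.

It remains to bound the four terms of \eqref{dist} at time $T$. The first is at most $Cd/\ell$ by \eqref{dmT}. For $y\le y_0$, Lemma~\ref{l:char} and \eqref{dneg} give $|\delta\rho_y|\le\beta^{1/10}D$, and \eqref{dfront} gives $|\delta\log v|\le CX$. By \eqref{Wnew} and \eqref{dfront}, the second term is at most $Cd/\ell$.

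In \eqref{dbulk} we now have $\mu=d$. With Step 1, the third term is at most $de^{-c\eps T}+C\eps^{3/2}D\le(1-\eps)d$.

Finally, $|\delta P(T)|\le\beta^Cd\,(1+3y)^\beta$. For $y\le\beta^{3/2}$ this follows from $|\delta G^p|\le\beta^CD$, \eqref{dneg} and \eqref{dfront}. For $y\ge\beta^{3/2}$ it follows from the third term and the bound on $P_\xi$ in the proof of Proposition~\ref{p:return}. So the fourth term is at most $\beta^Ce^{-\beta^{1/4}}d$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We fix $b$ so negative that all the above holds. In this proof, constants may depend on $b$.

\emph{Existence.} The iterates of the state \eqref{example} by $\Pi$ form a Cauchy sequence. Its limit $(\bar m,\bar P)$ satisfies the inequalities which define $\Sigma$. We must check that its density is in $\Lw$.

Along the solution issued from \eqref{example}, $N$ is bounded. By \eqref{duh} and Lemma~\ref{l:smooth}, $u$ is bounded on compact sets, uniformly in time. On a half-line $x\le-x_1$ with $x_1$ large, $Ce^{-x^2/3}$ is a supersolution of \eqref{slif}, and it dominates $u$. At the return times, (S3) gives $u\le Ce^{-\lambda x}$ near $+\infty$. So the iterates are bounded in $\Lw$, and $(\bar m,\bar P)\in\Sigma$.

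This state is the unique fixed point of $\Pi$. It generates a periodic solution, of period $\bar T$ in the variable $\tau$, which is not constant by \eqref{Ktail}. Its activity $\bar A=\bar G_y(\tau,\infty)$ is continuous by \eqref{duh}.

\emph{Convergence from $\Sigma$.} Consider a solution issued from $\Sigma$, at distance $d_0$ from the fixed point, and let $\sigma_n$ be its return times. By Proposition~\ref{p:contr}, the distance at time $\sigma_n$ is at most $(1-\eps)^nd_0$, and $\sigma_n-n\bar T$ converges at the same rate. We shift the periodic solution by the limit. We now denote by $\delta$ the difference with this shifted solution, without any change of clock.

The function $\bar K$ is Lipschitz. The periodic profile is $\frac12$-H\"older in time, because $\bar P_\xi$ and $\bar P_\tau-\eps\bar P_{\xi\xi}$ are bounded. Hence
\[
e_n:=\|\delta P(\sigma_n)\|_\infty+\operatorname*{osc}_{[\sigma_n,\sigma_{n+2}]}\delta K\le C(1-\eps)^{n/2}\sqrt{d_0}.
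\]
We differentiate \eqref{duh} in $y$ at $y=0$. By Lemma~\ref{l:smooth}, linearity and \eqref{reset},
\[
|\delta A(\tau)|\le Ce_n+\eps\int_{\sigma_n}^\tau|\delta A|\qquad\text{for }\sigma_n+1\le\tau\le\sigma_{n+1}+1 .
\]
Since $\eps\ell$ is small, $\delta A$ decays exponentially. By the maximum principle,
\[
\|\delta P(\tau)\|_\infty\le e_n+C\int_{\sigma_n}^\tau|\delta A|,
\]
which also decays exponentially.

For $\tau\ge1$, interior estimates bound $P_\xi$ in a H\"older norm on $[-r,r]$ by $Ce^{Cr}$. The mass outside this interval is at most $Ce^{-r}+C\|\delta P\|_\infty$. By interpolation, $\|\delta u\|_{L^1}\le C\|\delta P\|_\infty^c$. This proves \eqref{stab}, with a constant which tends to $0$ with $d_0$.

\emph{Data in $\Lw$.} Let $u_i^0$ be probability densities which converge in $\Lw$ to a point of the orbit. Start the periodic solution from this point, and let $\sigma\in[1,\bar T+1]$ be a time at which it equals $\bar P$. It suffices to show that $(\bar m,P_i(\sigma))$ belongs to $\Sigma$ for large $i$ and tends to the fixed point.

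By the results recalled in Section~\ref{s:main}, $A_i\rightharpoonup\bar A$ in $L^2(0,\sigma)$, so $K_i\to\bar K$ uniformly. By \eqref{duh}, \eqref{reset} and Lemma~\ref{l:smooth}, $A_i$ converges pointwise and boundedly on $[\frac12,\sigma]$. Likewise $P_i(\frac12)$ converges pointwise, hence uniformly by monotonicity.

We apply the same three results on $[\frac12,\sigma]$. At time $\sigma$, the functions $P_i$ and $e^{-C\xi_-}\partial_\xi P_i$ converge uniformly on $\R$. The functions $\partial_yP_i$ and $\partial_\xi\partial_yP_i$ converge uniformly for $y\le1$. The bound in $\Lw$ gives a uniform Gaussian tail at $-\infty$, so the convergence also holds with the weights $\Gamma\omega$ and $\Gamma\omega_1$. By Proposition~\ref{p:return}, the fixed point satisfies the inequalities of $\Sigma$ with a margin, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asym}]
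Recall that $t=\tau/(\lambda^2\beta)$, $N=\lambda\beta A/|b|$ and $\ell\sim\frac12\log\log|b|$. By Propositions~\ref{p:pulse}, \ref{p:burg} and \ref{p:front},
\[
\bar A=A_p+A_f+O(e^{-c\beta/\ell}),\qquad0\le A_f\le C\beta k\,e^{-\beta(\bar T-\tau)/2}+e^{-c\beta/\ell}\qquad\text{on }[0,\bar T].
\]
Let $\tau_0$ be the time at which $\Ei(K_p)=0$. By \eqref{ode}, $A_p=\beta w\,\mathcal K'\big(\beta\int_{\tau_0}^\tau w\big)$. This gives (iii) and $\max\bar A\sim\beta/e$.

The minimum of $se^{-s}$ on $[k,K_p(\bar T)]$ is attained at the right endpoint. Hence $\bar A\ge(1+o(1))/\ell$, with asymptotic equality at time $\bar T-1$. By \eqref{Ktail} and \eqref{T}, the mean of $\bar A$ tends to $1$. This proves (ii).

Finally, $\bar A\le C/\ell$ on $[\bar T/4,3\bar T/4]$, so $\bar T$ is the minimal period. Then (i) follows from \eqref{T}.
\end{proof}

\section{Conclusion}

For the exponential Integrate-and-Fire model, the finite duration of spike initiation is enough to produce a stable rhythm under strong inhibition. Combined with \cite{Bh,RFI}, this shows that replacing the exponential drift by a threshold changes the long-time behaviour of inhibitory networks.

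Several questions remain open. Our argument is asymptotic, and it gives no realistic value of $b_0$. It does not describe the bifurcation at which oscillations appear, nor does it exclude other attractors.

The case of a drift which grows like $x^p$ is not covered either. A formal scaling argument, which we have not justified, suggests that a pulse then displaces the population by a distance of order $\beta^{2/(p-1)}$. The period would tend to $0$ for $p>3$, and to infinity for $p<3$.

\appendix
\section{The linear problem with a given input}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:char}]
Let $F(s)=K(\sigma)-K(s)+M_s-\alpha\int_\sigma^s(Y+\xi_1)j$. The equation for $Y$ reads $d(Y-F)=je^Yds$, that is $d(\eta e^F)=-je^Fds$. This is the first identity of \eqref{flow}.

It shows that $|Y_s|\le2\|F\|_\infty+\xi_-+|\log(\tau-s)|+C\log\ell$. Inserting this in the definition of $F$ gives the announced expansion of $F$. It also shows that
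\begin{equation}\label{lin}
\exp\Big(-\int_\sigma^sjH'(Y)\Big)=\frac{\eta_se^{F(s)}}{\eta_\sigma}\exp\Big(\alpha\int_\sigma^sj\Big).
\end{equation}
For $s=\tau$, the left-hand side is $\partial_\xi Y_\sigma$, which gives the second identity.

We have
\[
Y_s=F(s)-\log\Big(e^{F(\tau)-\xi}+\int_s^\tau e^{F+\log j}\Big).
\]
As a function of the exponents, the logarithm has derivatives of each order bounded by an absolute constant for the supremum norm, because they are cumulants of a probability measure. Thus $F$ is the fixed point of a smooth contraction of ratio $O(\eps\ell)$, including when $y=0$. Differentiating this fixed point equation, and using $|\partial_\theta M_s|\le CDM^*$, gives the bounds on the derivatives.

For \eqref{mom}, let $\eta^0$ be given by \eqref{flow} at $s=\sigma$, with $F$ replaced by $K(\sigma)-K+M$. Then $\eta_\sigma^p\le e^{C\ell(\ell+M^*)}(\eta^0)^p$. Let $p'=p(1+1/\ell)$. H\"older's inequality and \eqref{tail} bound the left-hand side of \eqref{mom} by $e^{C\ell^2}\|\eta^0\|_{L^{p'}}^p$. We conclude by Minkowski's inequality, since
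\[
\|e^{M_s}\|_{L^{p'}}=\exp\Big(\eps p'\int_\sigma^sj\Big)\le Ce^{\eps p(s-\sigma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
We use the integration by parts of Malliavin calculus, in a single direction. Let $\Delta=\tau-\sigma$. The variable $\zeta=(\mathsf B_\tau-\mathsf B_\sigma)/\sqrt\Delta$ is a standard Gaussian, independent of the Brownian bridge on $[\sigma,\tau]$. By \eqref{lin} and \eqref{flow},
\[
-\partial_\zeta Y_\sigma=\int_\sigma^\tau\sqrt{2\eps j/\Delta}\;\exp\Big(-\int_\sigma^sjH'(Y)\Big)ds\ge c\sqrt{\eps\Delta}\;e^{-2\|F\|_\infty}.
\]
By the fixed point argument above, the derivatives of $Y$ and $F$ of any fixed order in $(\xi,\theta,\zeta)$ are bounded by a power of $C(1+M^*+\xi_-)$. Each $\partial_\zeta$ brings a factor $\sqrt{\eps\Delta}$, and $\partial_\theta$ brings a factor $D$. Moreover
\[
\partial_yY_\sigma=-\exp\Big(Y_\sigma+F(\tau)+\alpha\int_\sigma^\tau j\Big)=O\big(e^{2\|F\|_\infty}/\Delta\big),\qquad e^{\|F\|_\infty}\le\beta^4e^{2(M^*+\xi_-)}.
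\]
For smooth $f$, we remove each derivative which falls on $f$ by the identity
\[
\E\big[f'(Y_\sigma)\,\Xi\big]=\E\Big[f(Y_\sigma)\,(\zeta-\partial_\zeta)\frac\Xi{\partial_\zeta Y_\sigma}\Big].
\]
Each use costs a factor $\Delta^{-1/2}$, and at most three are needed. We obtain
\[
|\partial\,\cS_{\tau,\sigma}f|\le\beta^C\Delta^{-r}\,\E\big[|f(Y_\sigma)|\,\mathcal H\big],\qquad\mathcal H=(1+|\zeta|)^3e^{C(M^*+\xi_-)}.
\]
Since $Y_\sigma$ has a density, this extends to measurable $f$ by approximation. Finally,
\[
\E[|f|\mathcal H]\le(\E|f|)^{1-\eps}\big(\E[|f|\mathcal H^\beta]\big)^\eps,
\]
and $\E[|f|\mathcal H^\beta]\le e^{C\beta(\ell+\xi_-)}$ by \eqref{tail} and \eqref{flow}.
\end{proof}

\paragraph{The a priori bounds used in Proposition~\ref{p:burg}.}
Here constants depend on $\beta$. Let $v_1=v(\tau_1)$ and $q_1=q(\tau_1)$. Then $q_1$ is comparable to $y/(1+y)$, and $|v_1''|\le Cq_1v_1$. With $Y=Y_{\tau_1}$,
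\[
qv=\E\big[(q_1v_1)(Y)\,Y_\xi\big],\qquad v_{\xi\xi}=\E\big[v_1''(Y)Y_\xi^2+v_1'(Y)Y_{\xi\xi}\big].
\]
By \eqref{lin}, $|Y_{\xi\xi}|\le CY_\xi\le C$. Hence $|v_{\xi\xi}|\le Cqv$, and $n$ is bounded.

By \eqref{lin} again, $q_1(Y)Y_\xi$ is comparable to $ye^{F(\tau)}/(1+\eta_{\tau_1})$. This quantity is comparable to $y/(1+y)$ up to factors $e^{\pm CM^*}$. Up to such factors, $v_1(Y)$ is comparable to its value on the characteristic without noise. It follows that $q$ is comparable to $y/(1+y)$, that is, $\varrho$ is bounded.

\end{document}
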